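\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{\operatorname{Li}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Too many zeros for a Rogers--Ramanujan identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P84, 11G55, 30D35, 33D15}
\keywords{Rogers--Ramanujan identities; Nahm sum; zeros; root of unity; dilogarithm; congruence.}

\begin{abstract}
We count the zeros of Nahm sums in the unit disc. The simplest case is the generating function
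$$
\sum_{n=0}^\infty\frac{q^{An(n-1)/2+n}}{(1-q)(1-q^2)\dotsb(1-q^n)}
$$
of partitions whose parts differ by at least $A$, which has no zeros for $A=1,2$. For $A\ge3$ we show that it has at least a constant times
$$
\frac1{1-\rho}\log\frac1{1-\rho}
$$
zeros in $|q|\le\rho$ as $\rho\to1$, and that this is the true order on average. The same holds for every Nahm sum of rank one with $A\ne\frac12,1,2$, and in any rank under a condition on dilogarithm values. Consequently, none of these sums is an infinite product with subexponential exponents, even up to a factor that is algebraic over modular forms and mock and false theta functions.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Put $(x;q)_n=\prod_{m=0}^{n-1}(1-xq^m)$. Partitions into parts at least $m$, any two of which differ by at least $A$, are enumerated by the series
\begin{equation}
\sum_{n=0}^\infty\frac{q^{An(n-1)/2+mn}}{(q;q)_n}.
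\label{gap}
\end{equation}
Euler factored it for $A=1$. For $A=2$ and $m=1$ we have the first Rogers--Ramanujan identity
\begin{equation}
\sum_{n=0}^\infty\frac{q^{n^2}}{(q;q)_n}
=\frac1{(q;q)_\infty}\sum_{n\in\Z}(-1)^nq^{n(5n+1)/2}
=\frac1{(q;q^5)_\infty(q^4;q^5)_\infty}.
\label{RR}
\end{equation}

The search for an analogue with $A\ge3$ has led to a sequence of negative results. Lehmer \cite{Le} and Alder \cite{Al} proved that \eqref{gap} is then neither $\prod_{n\in S}(1-q^n)^{-1}$ nor $\prod_{n\in S}(1+q^n)$ for any set $S$. Terhoeven and Zagier \cite{Za} showed that it is not modular: among all positive rational $A$, only $\frac12$, $1$ and $2$ give modular functions. For the multiple sums considered by Nahm \cite{Na}, Calegari, Garoufalidis and Zagier \cite{CGZ} proved that modularity forces a certain element of the Bloch group to be torsion.

Each of these theorems excludes a right-hand side of one prescribed shape. They leave open products with irregular exponents. They also leave open formulas like the middle one in \eqref{RR} with a numerator that is not modular, and $q$-hypergeometric series often have such formulas. Watson's expression
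$$
\sum_{n=0}^\infty\frac{q^{n^2}}{(-q;q)_n^2}
=\frac2{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1+q^n}
$$
for a mock theta function is an instance.

Can \eqref{gap} with $A\ge3$ be any kind of product times any series with small coefficients?

We show that it cannot, because it has too many zeros. For a positive definite symmetric rational $r\times r$ matrix $A$ and $B\in\Q^r$, let $Q(n)=\frac12n\cdot An+B\cdot n$. Choose a positive integer $d$ for which $dQ$ has integer coefficients. The \emph{Nahm sum}
\begin{equation}
F(z)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{Q(n)}}{(q;q)_{n_1}\dotsb(q;q)_{n_r}},
\qquad q=z^d,
\label{nahm}
\end{equation}
is holomorphic in $0<|z|<1$, with at most a pole at the origin. Let $\mathfrak n(\rho)$ be the number of its zeros in $0<|z|\le\rho$, counted with multiplicity, and let $N(\rho)=\int_0^\rho\mathfrak n(x)\,\d x/x$. The choice of $d$ affects only the implied constants below.

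\begin{theorem}
\label{th:one}
Let $r=1$ and $A\notin\{\frac12,1,2\}$. Then, for every rational $B$,
\begin{equation}
\mathfrak n(\rho)\gg\frac1{1-\rho}\log\frac1{1-\rho}
\quad\text{and}\quad
N(\rho)\asymp\log^2\frac1{1-\rho}
\qquad\text{as }\rho\to1.
\label{count}
\end{equation}
\end{theorem}

The three exceptions are necessary: for each of them, the sum with $B=0$ is a classical product without zeros.

Denote by $\mathcal P$ the ring of Laurent series $\sum_{n\ge n_0}g_nz^n$ whose complex coefficients grow at most polynomially. For suitable $d$, its field of fractions contains any given modular form (poles at the cusps allowed), false or indefinite theta series, or mock theta function of Ramanujan. The next statement therefore answers the question above.

\begin{theorem}
\label{th:none}
Let $F$ satisfy \eqref{count}, and let $a_1,a_2,\dots$ be complex numbers with $\limsup|a_n|^{1/n}\le1$. Then $F(z)\prod_{n\ge1}(1-z^n)^{a_n}$ is transcendental over the field of fractions of $\mathcal P$.
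\end{theorem}

In particular, for $A\ge3$ the exponents in the product expansion of \eqref{gap} are exponentially large infinitely often.

Theorem~\ref{th:one} is a special case of a result in arbitrary rank. Let $\mathcal U$ be the set of solutions $u\in\mathbb C^r$ of Nahm's equations
$$
1-e^{u_i}=e^{(Au)_i}\qquad(1\le i\le r)
$$
such that all $u_i$ and all $e^{u_i}$ have positive imaginary parts. With principal branches, put
$$
\Lambda(u)=\sum_{i=1}^r\Bigl(\Li(e^{u_i})+u_i\log(1-e^{u_i})-\frac{\pi^2}6\Bigr)-\frac12u\cdot Au.
$$
On $\mathcal U$ we have $\Im\Lambda(u)=\sum_iD(e^{u_i})$, where $D$ is the Bloch--Wigner dilogarithm. Recall \cite{Za} that $D$ is positive in the upper half-plane and takes its largest value $D_0=1.0149\dots$ only at $e^{\pi\I/3}$.

\begin{theorem}
\label{th:any}
Every Nahm sum satisfies $N(\rho)\ll\log^2\frac1{1-\rho}$. Suppose that
\begin{enumerate}
\item[(i)] $\mathcal U$ is not empty and $V=\max_{\mathcal U}\Im\Lambda$ exceeds $(r-1)D_0$\textup;
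\item[(ii)] among the points of $\mathcal U$ with $\Im\Lambda=V$, just one has the least $\Re\Lambda$.
\end{enumerate}
Then \eqref{count} holds for every $B\in\Q^r$.
\end{theorem}

For example, the theorem applies to every positive definite integer matrix whose row sums are positive and congruent to $5$ modulo~$6$.

The lower bound has an analytic and an arithmetic ingredient. The radial asymptotics of $F$ at roots of unity \cite{GZ1} is governed by the real solution of Nahm's equations. We instead approach a root of unity along rays that are almost tangent to the circle. Complex solutions can dominate on oblique rays, as was observed for related series in \cite{GZ2}. The growth rates on the two sides of the radius do not fit one harmonic function, and this forces about $c^{-2}(1-\rho)^{-1}$ zeros near a root of order $c$.

This argument needs a certain finite $q$-hypergeometric sum at the root to be non-zero. We prove the non-vanishing for sufficiently many $c$ by a congruence that compares the orders $c$ and $pc$. Summing over the roots then gives the logarithm in \eqref{count}.

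Section~\ref{s2} describes the saddle points and reduces Theorem~\ref{th:one} to Theorem~\ref{th:any}. The congruence is the subject of Section~\ref{s3}, and the asymptotics that of Section~\ref{s4}. The zeros are counted in Section~\ref{s5}, and Section~\ref{s6} lists what we cannot prove.

We know of no earlier count of the zeros of non-modular Nahm sums. For a false theta function, the link between zeros and product exponents is studied in \cite{Ra}. By Jensen's formula, $N(\rho)$ is essentially the mean of $\log|F|$ over a circle. Related questions on the mean and typical size of quantum knot invariants are discussed in \cite{BD,Mu}.

\section{Saddle points and the dilogarithm}
\label{s2}

For $\mu\in\R^r$ and $u\in\mathbb C^r$ with no $e^{u_i}$ in $(1,\infty)$, define
$$
W(u)=\frac12u\cdot Au+\sum_{i=1}^r\Bigl(\Li(e^{u_i})-\frac{\pi^2}6\Bigr),
\qquad W_\mu(u)=W(u)-2\pi\I\,\mu\cdot u.
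$$
The gradient and the Hessian of $W$ are
$$
\nabla W=Au-\log(1-e^u),\qquad
H=A+\operatorname{diag}\Bigl(\frac{e^{u_i}}{1-e^{u_i}}\Bigr).
$$
On the tube $\Sigma=\R^r+\I(0,\pi)^r$ the matrix $\Im H$ is positive definite. Hence $H$ is invertible there, and
$$
h_\mu(s,t)=\Im W_\mu(s+\I t)=\sum_{i=1}^r\Im\Li(e^{s_i+\I t_i})-(2\pi\mu-At)\cdot s
$$
is strictly convex in $s$ and strictly concave in $t$. We extend it by continuity to $t\in[0,\pi]^r$.

It follows that $W_\mu$ has at most one critical point $v_\mu$ in $\Sigma$. As $\Im\nabla W$ is bounded on $\Sigma$, this point exists only for a bounded set of $\mu$. For $j\in\Z^r$ we have
\begin{equation}
W_{\mu+Aj}(v+2\pi\I j)=W_\mu(v)+2\pi^2j\cdot Aj+4\pi^2\mu\cdot j.
\label{shift}
\end{equation}
The points of $\mathcal U$ are the $v_\mu+2\pi\I j$ with $j\in\Z_{\ge0}^r$ and $\mu+Aj\in\Z^r$, and $\Lambda$ is the corresponding value \eqref{shift}. Here $\mu$ lies in the lattice $\mathcal L=\Z^r+A\Z^r$, and every $\mu\in\mathcal L$ admits such a $j$. Thus $\Im\Lambda$ takes finitely many values on $\mathcal U$, and only finitely many points of $\mathcal U$ have $\Re\Lambda$ below a given bound.

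Call $\mu\in\mathcal L$ \emph{extremal} if $v_\mu$ exists and $\Im W_\mu(v_\mu)=V$. The next lemma is a form of the Casson--Rivin principle of maximal volume \cite{Ri}; see \cite{BGP} for its use with the saddle point method.

\begin{lemma}
\label{lem:minimax}
Assume \textup{(i)}. There are $\delta>0$ and a bounded family of vectors $s_\mu\in\R^r$ such that
$$
h_\mu(s_\mu,t)\le V-\delta(1+|\mu|)
$$
for all $t\in[0,\pi]^r$ and all non-extremal $\mu\in\mathcal L$.
\end{lemma}

\begin{proof}
For large $|\mu|$ take $s_\mu=\mu/|\mu|$. For the finitely many other $\mu$, it suffices to show that $\inf_s\max_th_\mu\ge V$ forces $\mu$ to be extremal.

For a continuous convex-concave function with $t$ in a compact convex set, the two operations commute \cite{Si}. So $\inf_sh_\mu(s,t)$ has a maximum, of value at least $V$, at some $t\in[0,\pi]^r$. With $\beta=2\pi\mu-At$, this value is the sum of the $r$ numbers
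$$
\inf_{x\in\R}\bigl(\Im\Li(e^{x+\I t_i})-\beta_ix\bigr).
$$
Taking $x=0$ shows that the $i$-th number is at most $D(e^{\I t_i})\le D_0$. By (i), all of them are therefore positive, and $0<t_i<\pi$.

The function $\Im\Li(e^{x+\I t_i})$ is $o(1)$ as $x\to-\infty$ and $(\pi-t_i)x+o(1)$ as $x\to+\infty$. Hence $0<\beta_i<\pi-t_i$. The infimum over $s$ is thus attained at a non-degenerate minimum, which moves smoothly with $t$. Since $t$ is an interior maximum, both gradients of $h_\mu$ vanish at that point. It is therefore $v_\mu$, and $\mu$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:one}}, assuming Theorem~\textup{\ref{th:any}}]
Write $A=a/b$ in lowest terms, so that $\mathcal L=b^{-1}\Z$ and $\max(a,b)\ge3$.

We claim that $v_\mu$ exists exactly for $0<2\mu<\max(A,1)$. With $X=e^v$, the critical point equation reads
$$
|1-X|=|X|^A,\qquad 2\pi\mu=A\arg X-\arg(1-X).
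$$
The numbers $\arg X$ and $-\arg(1-X)$ are two angles of the triangle $0,1,X$, so the condition is necessary. The set of $\mu$ that occur is open because $W''\ne0$, and it is non-empty because $X=e^{\pi\I/3}$ occurs.

This set is also closed in the stated interval. Indeed, for $A\ne1$ the curve $|1-X|=|X|^A$ is compact and avoids $0$ and $1$. A real limit point $X$ gives $\mu=0$ if $0<X<1$. It gives $2\mu=A>1$ if $X<0$, and $2\mu=1>A$ if $X>1$. The claim follows. In particular $v_{1/b}$ exists, which proves (i).

Put $\lambda(\mu)=W_\mu(v_\mu)$. Then $\lambda'=-2\pi\I v_\mu$ and $\lambda''=4\pi^2/W''(v_\mu)$, so that $0<\Re\lambda'<2\pi^2$ and $\Im\lambda''<0$. By concavity there are at most two extremal $\mu$. If there are two, they differ by $1/b$, and the two values of $\Re\lambda$ differ by a number in $(0,2\pi^2/b)$. The term $2\pi^2Aj^2+4\pi^2\mu j$ in \eqref{shift} is a multiple of $2\pi^2/b$ and increases strictly with $j\ge0$. Hence the points of $\mathcal U$ with $\Im\Lambda=V$ have distinct values of $\Re\Lambda$, and (ii) holds.
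\end{proof}

For an integer matrix with positive row sums congruent to $5$ modulo $6$, the point $\frac{\pi\I}3(1,\dots,1)$ lies in $\mathcal U$, so $V=rD_0$. Its vector $\mu$ is the only extremal one and has positive entries, so (ii) follows from \eqref{shift}. This justifies the example after Theorem~\ref{th:any}.

In Sections~\ref{s3} and~\ref{s4} we assume (i) and (ii). We write $u^*$ for the point singled out in (ii), and put $\Lambda^*=\Lambda(u^*)$ and $\nabla W(u^*)=2\pi\I\nu^*$. All constants may depend on $A$, $B$ and $d$.

\section{Congruences between roots of unity}
\label{s3}

Let $\eta$ be a root of unity of order $c$ coprime to $d$, and let $\zeta=\eta^d$. For $k\in\Z_{\ge0}^r$ and $y=(y_1,\dots,y_r)$ define, in multi-index notation,
$$
g_k(y)=\frac{\eta^{dQ(k)}y^{dAk}}{\prod_i(\zeta y_i^d;\zeta)_{k_i}},
\qquad
S_\eta(y)=\sum_{0\le k_1,\dots,k_r<c}g_k(y).
$$
These are the sums that occur in \cite{GZ1}. We need them at $y^*=e^{u^*/(cd)}$.

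\begin{proposition}
\label{prop:gauss}
There is a set $\mathcal G$ of positive integers coprime to $d$ such that
\begin{equation}
|S_\eta(y^*)|\ge e^{-O(c^2)}
\label{liouville}
\end{equation}
for every $\eta$ of order $c\in\mathcal G$, and
\begin{equation}
\sum_{c\in\mathcal G,\ c\le Z}\frac{\varphi(c)}{c^2}\gg\log Z
\qquad\text{as }Z\to\infty.
\label{density}
\end{equation}
\end{proposition}

We keep $y$ as a free parameter. Put $T_i(Y)=(1-Y_i^d)^{-1}\prod_mY_m^{dA_{im}}$. Directly from the definition,
\begin{equation}
g_{k+l}(y)=g_l(y)\,g_k(\eta^ly),\qquad
g_{k+cl}(y)=g_k(y)\prod_iT_i(y^c)^{l_i},
\label{block}
\end{equation}
where $\eta^ly$ and $y^c$ are taken coordinatewise.

The point $\xi=e^{u^*/d}$ solves $T_1=\dots=T_r=1$, and the logarithmic Jacobian matrix of this system at $\xi$ is the invertible matrix $dH(u^*)$. So $\xi$ is an isolated solution, and it generates a number field $\mathbb K$. Fix an integer $\Delta$, divisible by $d$ and by the discriminant of $\mathbb K$, such that $\xi_i$, $1-\xi_i^d$ and $\det H(u^*)$ are units of $\mathcal O=\mathcal O_{\mathbb K}[1/\Delta]$. From now on $c$ is coprime to $\Delta$. Then $\mathbb K$ and $\Q(\eta)$ are linearly disjoint, and $\mathcal O[\eta]=\mathcal O\otimes\Z[\eta]$ is the ring of integers of $\mathbb K(\eta)$ with $\Delta$ inverted.

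Let $\Psi_c$ be the operator $\sum b_ny^n\mapsto\sum b_{cn}Y^n$ on Laurent series, and set $P_\eta=\Psi_cS_\eta$. Since
$$
\frac1{(\zeta x;\zeta)_k}=\frac{(\zeta^{k+1}x;\zeta)_{c-k}}{1-x^c}
\qquad(0\le k<c),
$$
the function $P_\eta(Y)\prod_i(1-Y_i^d)$ is a Laurent polynomial over $\Z[\eta]$ whose exponents are bounded independently of $c$. Therefore
$$
\Theta_\eta=\Delta^aP_\eta(\xi)\prod_i(1-\xi_i^d)
$$
is an algebraic integer for a suitable fixed $a$.

Define $\mathcal G$ to be the set of $c$ coprime to $\Delta$ for which $\Theta_\eta\ne0$. By linear disjointness, this does not depend on the choice of $\eta$. Note that $P_1=1$.

\begin{lemma}
\label{lem:height}
The mean of $\log^+|\Theta_\eta|$ over the complex embeddings of $\mathbb K(\eta)$ is $O(\log^32c)$.
\end{lemma}

\begin{proof}
Each coefficient of the Laurent polynomial above is a sum of at most $(c+1)^{2r}$ terms. Each term is a root of unity times a product of $r$ coefficients of polynomials $(x;\zeta)_n$ with $n\le c$. We bound these coefficients by Cauchy's inequality on the circle $|x|=e^{-1/c}$, where expanding the logarithm gives
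$$
\log|(x;\zeta)_n|\le1+2\sum_{c\nmid m}\frac{e^{-m/c}}{m\,|1-\zeta^m|}.
$$
As $\zeta$ runs over its conjugates, $\zeta^m$ runs uniformly over the roots of unity of some order $c'$ with $1<c'\le c$. The mean of $|1-\zeta^m|^{-1}$ is thus $O(c'\log c'/\varphi(c'))=O(\log^22c)$. Summation over $m$ gives one more logarithm.
\end{proof}

To compare two orders, we cut the longer sum into blocks at a root of unity of smaller order. This is the $q$-Lucas technique, in the form used in \cite[Section~2]{GuZ}. The result is akin to the $p$-adic gluing in the Habiro ring of a number field \cite{GSWZ}, but the proof is direct.

\begin{lemma}
\label{lem:congr}
Let $\eta$ have order $c$, and let $p\nmid c\Delta$ be a prime. If $pc\notin\mathcal G$, then $p$ divides $\Theta_\eta$.
\end{lemma}

\begin{proof}
The prime $p$ is unramified in $\mathbb K(\eta)$. So it suffices to show that every homomorphism $x\mapsto\bar x$ from $\mathcal O[\eta]$ to $\overline{\mathbb F}_p$ kills $P_\eta(\xi)$.

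Let $\eta'$ have order $pc$. Map $\mathcal O[\eta']$ to $\overline{\mathbb F}_p$ by $\eta'\mapsto\bar\eta$ and $x\mapsto\bar x^p$ for $x\in\mathcal O$. This is well defined, because $\bar\eta$ is a root of the $pc$-th cyclotomic polynomial. Write the summation index in $S_{\eta'}$ as $k+cl$, with $0\le k_i<c$ and $0\le l_i<p$. By \eqref{block} and the identity $\sum_{l<p}T^l=(1-T)^{p-1}$, the image of $S_{\eta'}(y)$ is
$$
\bar S_\eta(y)\prod_i\bigl(1-T_i(y^c)\bigr)^{p-1}.
$$
Apply $\Psi_{pc}=\Psi_p\Psi_c$. The hypothesis $P_{\eta'}(\xi)=0$ gives
\begin{equation}
\mathcal E\Bigl(\bar P_\eta\prod_i(1-T_i)^{p-1}\Bigr)=0,
\qquad\text{where}\quad\mathcal E(R)=(\Psi_pR)(\bar\xi^{\,p}).
\label{cartier}
\end{equation}

The functional $\mathcal E$ is defined on the ring generated over $\overline{\mathbb F}_p$ by the $Y_i^{\pm1}$ and $(1-Y_i^d)^{-1}$. It kills all multiples of $Y_i^p-\bar\xi_i^{\,p}$, so it factors through the local algebra
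$$
\mathcal A=\overline{\mathbb F}_p[Y]\big/\bigl((Y_1-\bar\xi_1)^p,\dots,(Y_r-\bar\xi_r)^p\bigr).
$$
The Jacobian is non-zero at $\bar\xi$, so the elements $1-T_i$ generate the maximal ideal of $\mathcal A$. Their $p$-th powers vanish. Comparing dimensions, we see that $U_i\mapsto1-T_i$ is an isomorphism from $\overline{\mathbb F}_p[U]/(U_1^p,\dots,U_r^p)$ onto $\mathcal A$.

Hence $\prod_i(1-T_i)^{p-1}$ spans the annihilator of the maximal ideal, and so it is a non-zero multiple of $\prod_i(Y_i-\bar\xi_i)^{p-1}$. On the latter element $\mathcal E$ takes the value $\prod_i\bar\xi_i^{\,p-1}\ne0$. Thus \eqref{cartier} says that $\bar P_\eta(\bar\xi)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:gauss}}]
By \eqref{block}, $g_k(y^*)$ depends only on $k$ modulo $c$, and $S_\eta(\eta^ly^*)=S_\eta(y^*)/g_l(y^*)$. Averaging over $l$ modulo $c$, we get
$$
P_\eta(\xi)=S_\eta(y^*)\cdot c^{-r}\sum_{l\bmod c}g_l(y^*)^{-1}.
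$$
The last factor is at most $e^{O(c)}$ in absolute value. For $c\in\mathcal G$ the norm of $\Theta_\eta$ is a non-zero integer, so $\log|\Theta_\eta|\ge-O(c\log^32c)$ by Lemma~\ref{lem:height}. This gives \eqref{liouville}.

The two lemmas show that for each $c\in\mathcal G$ there are only $O(\log^32c)$ primes $p\nmid c\Delta$ with $pc\notin\mathcal G$. For $c=1$ there are none.

Let $Z_0>|\Delta|$ be a large constant and $w_p=(p-1)/p^2$. Form a random squarefree integer $c$ by including each prime $p\in(Z_0,Z^{1/5}]$ independently, with probability $w_p/(1+w_p)\le1/p$. A given value then has probability $\varphi(c)c^{-2}/\prod_p(1+w_p)$, and the product is $\gg\log Z$ by Mertens' theorem. The mean of $\log c$ is at most $\frac15\log Z+O(1)$, so $c>Z$ has probability at most $\frac14$ for large $Z$. It remains to prove the same bound for the event $c\notin\mathcal G$.

Let $c_\ell$ be the product of the prime factors of $c$ up to $\ell$. If $c\notin\mathcal G$, then $c$ has prime factors $\ell<p$ with $c_\ell\in\mathcal G$ and $pc_\ell\notin\mathcal G$. Given $c_\ell$, such a $p$ is present with probability $O(\ell^{-1}\log^3c_\ell)$. We have $\log^3c_\ell\le6\,c_\ell^{1/\log\ell}\log^3\ell$, and the mean of $c_\ell^{1/\log\ell}$, given that $\ell\mid c$, is at most
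$$
e\prod_{p<\ell}\Bigl(1+\frac{2\log p}{p\log\ell}\Bigr)=O(1).
$$
So $c\notin\mathcal G$ has probability $O\bigl(\sum_{\ell>Z_0}\ell^{-2}\log^3\ell\bigr)$, which is below $\frac14$ for large $Z_0$.
\end{proof}

\section{Asymptotics along oblique rays}
\label{s4}

In this section $\eps>0$ is small, $\eta$ has order $c\le\eps^{-1/10}$ coprime to $d$, and
\begin{equation}
z=\eta e^{\I\tau/(dc^2)},\quad q=\zeta e^{\I\tau/c^2},
\qquad \eps\le|\tau|\le2\eps,\quad \vartheta=\arg\tau\in(0,\pi).
\label{zoom}
\end{equation}
To an index $n$, scalar or vector, we attach the point $u=\I\tau n/c$. Put
$$
M=\eps^{-1/5}\quad\text{and}\quad K=\eps^{-1/4}.
$$
Both $c^2$ and $c\log(1/\eps)$ are $O(M)$, while $M=o(K)$. All estimates are uniform in $c$ and $\eta$. Constants may depend on $\vartheta$, except in bounds that display a power of $\vartheta$. The letter $\gamma$ denotes various positive constants.

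\begin{lemma}
\label{lem:crude}
Uniformly for $n\ge0$ and for $\vartheta$ in compact subsets of $(0,\pi)$,
$$
-\log|(q;q)_n|=\Im\frac{\Li(e^u)-\pi^2/6}\tau+O(M).
$$
\end{lemma}

\begin{proof}
We have $\log(q^{n+1};q)_\infty=-\sum_{m\ge1}q^{m(n+1)}/(m(1-q^m))$.

If $c\nmid m$, then $|1-q^m|\gg1/c$. For $m|\tau|\le c$ this holds because $|q^m-\zeta^m|\le1/c$ and $|1-\zeta^m|\ge4/c$, and for larger $m$ because $1-|q|^m\gg1/c$. These terms contribute $O(c\log(1/\eps))$.

If $m=cl$, then $q^{mn}=e^{lu}$ and
$$
\frac{q^m}{1-q^m}=-\frac c{\I l\tau}+O\Bigl(\min\Bigl(1,\frac c{l\eps}\Bigr)\Bigr).
$$
These terms contribute $\Li(e^u)/(\I\tau)+O(\log(1/\eps))$. Now subtract the case $n=0$.
\end{proof}

Since $A$ is positive definite, $\Im(u\cdot Au/\tau)\le-\gamma\sin\vartheta\,|u|^2/|\tau|$. The $n$-th term $f_n$ of \eqref{nahm} therefore satisfies
\begin{equation}
\log|f_n|\le\sum_i\Im\frac{\Li(e^{u_i})-\pi^2/6}\tau-\frac{\gamma\sin\vartheta\,|u|^2}{|\tau|}+O(M),
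\label{term}
\end{equation}
with $\gamma$ independent of $\vartheta$. In particular, again locally uniformly in $\vartheta$,
\begin{equation}
\log|F(z)|\le O(1/\eps).
\label{crudeF}
\end{equation}

Next we interpolate $1/(q;q)_n$ by a holomorphic function of $u$. The construction is a version of Abel--Plana summation; compare \cite[Section~2]{BD}. Let
$$
G_l(u)=c\Li(\zeta^le^{u/c}),\qquad G_l'(u)=-\log(1-\zeta^le^{u/c}).
$$
These functions are holomorphic for $e^u\notin[1,\infty)$, and $\sum_{l\bmod c}G_l(u)=\Li(e^u)$ there. For fixed $\vartheta<\pi/4$ define
\begin{equation}
E_k(u)=\sum_{l=1}^c\int_{e^{-\I\vartheta}\R}
\frac{G_{k+l}\bigl(u+\I\tau(\frac lc-\frac12)+\tau x\bigr)-G_{k+l}(u)}{\I\tau}\,
\frac{\pi\,\d x}{2\cosh^2\pi x}.
\label{defE}
\end{equation}
This depends only on $k$ modulo $c$. Note that $\tau x$ is real on the path.

\begin{lemma}
\label{lem:interp}
Fix a small $\kappa>0$ and an integer $j\ge0$. On bounded parts of the strip $\kappa/2\le\Im u-2\pi j\le\pi$, the function $E_k$ is holomorphic and $O(M)$. There is a number $C_j$, independent of $n$ and with $\log|C_j|=O(M)$, such that
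$$
\frac1{(q;q)_n}=C_j\exp\Bigl(\frac{\Li(e^u)-\pi^2/6}{\I\tau}+E_n(u)\Bigr)
$$
whenever $u=\I\tau n/c$ satisfies $\kappa\le\Im u-2\pi j\le\pi-\kappa$.
\end{lemma}

\begin{proof}
In a slightly wider strip we have $G_l'(u)\ll\log2c+|\Re u|$. This proves the first assertion. Put
$$
\mathcal S_l(u)=\frac1{\I\tau}\int_{e^{-\I\vartheta}\R}G_l\Bigl(u-\frac{\I\tau}2+\tau x\Bigr)\frac{\pi\,\d x}{2\cosh^2\pi x}.
$$
The difference $\mathcal S_l(u+\I\tau)-\mathcal S_l(u)$ is the integral of
$\pi G_l(u+\tau x)/(2\I\tau\sinh^2\pi x)$
over the positively oriented boundary of the strip between the lines $e^{-\I\vartheta}\R\pm\I/2$. By the residue at $x=0$, it equals $G_l'(u)$.

The kernel has integral $1$, so
$$
\frac{\Li(e^u)}{\I\tau}+E_n(u)=\sum_{l=1}^c\mathcal S_{n+l}\Bigl(u+\frac{\I\tau l}c\Bigr).
$$
When $n$ increases by $1$ and $u$ by $\I\tau/c$, this sum increases by $G_{n+1}'(u+\I\tau/c)=-\log(1-q^{n+1})$. Hence the formula holds with some $C_j$, whose size follows from Lemma~\ref{lem:crude}.
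\end{proof}

\begin{proposition}
\label{prop:ray}
There is $\vartheta_0\in(0,\pi/4)$ with the following property. For every $\vartheta\in(0,\vartheta_0)$ and every closed segment $J\subset e^{\I\vartheta}[1,2]$ of positive length,
$$
\max_{\tau\in\eps J}\Bigl(\log|F(z)|-\Im\frac{\Lambda^*}\tau\Bigr)=O_{\vartheta,J}(M)
\qquad\text{as }\eps\to0,
$$
uniformly for $\eta$ of order $c\in\mathcal G$ with $c\le\eps^{-1/10}$.
\end{proposition}

\begin{proof}
The first three steps combine Poisson summation with a shift of contours, as in \cite{Oh}. The last step deals with the uniformity in $c$.

\emph{Step 1: cut-offs.} Let $I_m=[m\kappa,\pi-m\kappa]^r$. On the closed unit disc $\Im\Li\le D_0$, and on its lower half $\Im\Li\le0$. By (i), we can therefore fix $\kappa$ and $\delta$ so small that
\begin{equation}
\sum_i\Im\Li(e^{u_i})\le V-\delta
\quad\text{if all $\Re u_i\le0$ and $\Im u\notin I_3+2\pi\Z^r$}.
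\label{outside}
\end{equation}
We also require that $\Im v_\mu$ lie in the interior of $I_3$ for each extremal $\mu$, and for these $\mu$ we put $s_\mu=\Re v_\mu$. Strict concavity gives
\begin{equation}
h_\mu(s_\mu,t)\le V-\gamma|t-\Im v_\mu|^2
\qquad(\text{$\mu$ extremal},\ t\in I_1).
\label{peak}
\end{equation}
Decrease $\delta$ so that Lemma~\ref{lem:minimax} holds and the right-hand side of \eqref{peak} is at most $V-\delta$ outside $I_3$. Take smooth functions $\chi,\chi_0$ with values in $[0,1]$. Let $\chi$ be supported in $I_1$ and equal to $1$ near $I_2$, and let $\chi_0$ be supported in $I_2$ and equal to $1$ on $I_3$.

Call a quantity \emph{negligible} if it is $O(\exp(\Im(\Lambda^*/\tau)-\gamma/\eps))$. We have $\Im(e^{-\I\vartheta}\Lambda^*)=V+O(\vartheta)$. So for small $\vartheta$, anything bounded by $\exp((V-\delta/2)/|\tau|+O(M))$ is negligible. By \eqref{term} and \eqref{outside}, $F(z)$ differs negligibly from
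\begin{equation}
\sum_j\sum_n\chi(\Im u-2\pi j)\,f_n,
\label{boxes}
\end{equation}
where $j\in\Z_{\ge0}^r$ is restricted by $|j|\le C\vartheta^{-1/2}$, with $C$ independent of $\vartheta$.

\emph{Step 2: Poisson summation.} Fix $j$ and a class $n\equiv k\pmod c$. By Lemma~\ref{lem:interp}, the terms in \eqref{boxes} are
$$
f_n=C_{j_1}\dotsb C_{j_r}\,\alpha_k(u)\,e^{W(u)/(\I\tau)},
\qquad
\alpha_k(u)=\eta^{dQ(k)}\exp\Bigl(\frac{B\cdot u}c+\sum_iE_{k_i}(u_i)\Bigr).
$$
Write $n=k+cl$ and apply Poisson summation in $l$. The sum over the class becomes
\begin{equation}
\frac{C_{j_1}\dotsb C_{j_r}}{(\I\tau)^r}\sum_{\nu\in\Z^r}e^{2\pi\I\nu\cdot k/c}
\int\chi(t)\,\alpha_k(u)\,e^{W_\nu(u)/(\I\tau)}\,\d u,
\label{poisson}
\end{equation}
with the integral taken over $u=u^0(t)=(\I-\tan\vartheta)(t+2\pi j)$, $t\in I_1$.

Put $\mu=\nu-Aj\in\mathcal L$. When $\mu$ is not extremal, we integrate by parts using the operator $(1-\sum_i\partial^2/\partial l_i^2)^r$. This produces the summable factor $(1+4\pi^2|\nu|^2)^{-r}$. It replaces $\chi\alpha_k$ by an amplitude that is independent of $\nu$, bounded by $e^{O(M)}$, and still holomorphic for $t$ near $I_2$. So it is enough to bound the exponential uniformly in $\nu$.

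\emph{Step 3: shifting the contours.} By Stokes' theorem we may move the contour to
$$
u=u^0(t)+\sigma(t),\qquad\sigma(t)=\chi_0(t)\bigl(s_\mu-\Re u^0(t)\bigr).
$$
Here $\Re u^0=O(\sqrt\vartheta)$ and $e^{-\I\vartheta}u^0=\I(t+2\pi j)/\cos\vartheta$. Expand $\Im(e^{-\I\vartheta}W_\nu(u))$. The terms $u^0\cdot Au^0$ and $\sigma\cdot A\sigma$ make non-positive contributions, and $\nu\cdot u^0$ makes none. Therefore
\begin{align*}
\Im\bigl(e^{-\I\vartheta}W_\nu(u)\bigr)
&\le\frac{\sigma\cdot A(t+2\pi j)}{\cos\vartheta}-2\pi\,\nu\cdot\sigma\cos\vartheta+\sum_i\Im\Li(e^{u_i})+O(\vartheta)
\\
&=h_\mu(\chi_0s_\mu,t)+O\bigl(\sqrt\vartheta\,(1+\chi_0|\mu|)\bigr).
\end{align*}
By convexity,
$$
h_\mu(\chi_0s_\mu,t)\le(1-\chi_0)\,h_\mu(0,t)+\chi_0\,h_\mu(s_\mu,t),
$$
and \eqref{outside} gives $h_\mu(0,t)\le V-\delta$ wherever $\chi_0<1$. For small $\vartheta$, Lemma~\ref{lem:minimax} now shows that the non-extremal terms of \eqref{poisson} have a negligible sum. In the finitely many extremal terms, the part $t\notin I_3$ is negligible by \eqref{peak}.

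For extremal $\mu$ and $t\in I_3$ we have $u=s_\mu+\I t+2\pi\I j$. This contour passes through the point $u'=v_\mu+2\pi\I j$ of $\mathcal U$. Since $W_\mu(v)-W_\mu(v_\mu)=O(|v-v_\mu|^2)$, formulas \eqref{shift} and \eqref{peak} give, for small $\vartheta$,
\begin{equation}
\Im\bigl(e^{-\I\vartheta}W_\nu(u)\bigr)\le V\cos\vartheta-\Re\Lambda(u')\sin\vartheta-\gamma|u-u'|^2.
\label{gaussian}
\end{equation}
By (ii), all these terms are negligible except those with $u'=u^*$.

In the remaining integral substitute $u=u^*+x\sqrt\tau$, where $x\in\I e^{-\I\vartheta/2}\R^r$. By \eqref{gaussian} we may restrict $x$ to the ball $\mathcal B$ of radius $\sqrt K$ in that space. We obtain
\begin{equation}
F(z)=R\cdot\biggl(\int_{\mathcal B}\alpha(u)\exp\Bigl(\frac{W_{\nu^*}(u)-\Lambda^*}{\I\tau}\Bigr)\d x+O(e^{-\gamma K})\biggr),
\label{main}
\end{equation}
where $\log|R|=\Im(\Lambda^*/\tau)+O(M)$ and $\alpha=\sum_{k\bmod c}e^{2\pi\I\nu^*\cdot k/c}\alpha_k$.

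\emph{Step 4: the main term.} The bound \eqref{liouville} is far smaller than a power of $\eps$, so Laplace's method gives no lower bound for \eqref{main}. We instead approximate the integral by a function holomorphic in a full disc around $\sqrt\tau=0$.

Keep $\vartheta$ fixed, and restrict the integrals in \eqref{defE} to $|x|\le K$. This changes $E_k$ by $O(Me^{-K})$. Since $\eps K\to0$, the truncated functions are holomorphic and $O(M)$ for $u$ near the coordinates of $u^*$ and all complex $\tau$ with $|\tau|\le4\eps$. Let $\widetilde\alpha(u,\tau)$ be the resulting approximation to $\alpha$, and put
$$
\Phi(w)=\int_{\mathcal B}\widetilde\alpha(u^*+xw,w^2)\exp\Bigl(\frac{W_{\nu^*}(u^*+xw)-\Lambda^*}{\I w^2}\Bigr)\d x,
\qquad|w|\le2\sqrt\eps.
$$
The exponent is $x\cdot H(u^*)x/(2\I)+O(\eps^{1/2}K^{3/2})$. The error here tends to $0$, and for small $\vartheta$ the quadratic form has negative definite real part on $\mathcal B$. Hence $\Phi$ is holomorphic, $|\Phi|\le e^{O(M)}$, and
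\begin{equation}
F(z)=R\cdot\bigl(\Phi(\sqrt\tau)+O(e^{-\gamma K})\bigr).
\label{model}
\end{equation}
This proves the upper bound. Moreover, $\Phi(0)$ equals $\widetilde\alpha(u^*,0)$ times a Gaussian integral with a non-zero limit.

At $\tau=0$ the truncated $E_k$ is, up to $O(Me^{-K})$,
$$
E_k^0(u)=-\sum_{l=1}^c\Bigl(\frac lc-\frac12\Bigr)\log(1-\zeta^{k+l}e^{u/c}),
$$
and
$$
E_{k+1}^0(u)-E_k^0(u)=\frac1c\log(1-e^u)-\log(1-\zeta^{k+1}e^{u/c}).
$$
Together with $\log(1-e^{u^*})+2\pi\I\nu^*=Au^*$, this yields
$$
\widetilde\alpha(u^*,0)=\exp\Bigl(\frac{B\cdot u^*}c+\sum_iE_0^0(u_i^*)\Bigr)S_\eta(y^*)+O(e^{-\gamma K}).
$$
By \eqref{liouville} we get $|\Phi(0)|\ge e^{-O(M)}$.

Seen from $0$ in the disc $|w|<2\sqrt\eps$, the segment $\{\sqrt\tau:\tau\in\eps J\}$ has positive harmonic measure independent of $\eps$. The two-constants theorem therefore gives $|\Phi|\ge e^{-O_J(M)}$ somewhere on that segment. As $M=o(K)$, this value dominates the error in \eqref{model}, and the lower bound follows.
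\end{proof}

\section{Counting the zeros}
\label{s5}

We use the following compactness theorem \cite[Theorem~4.1.9]{Ho}. Let $\psi_m$ be subharmonic functions on a domain, locally uniformly bounded above and not tending to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $\psi$. Along that subsequence, $\limsup\psi_m=\psi$ almost everywhere, and
\begin{equation}
\limsup_m\,\sup_J(\psi_m-g)\le\sup_J(\psi-g)
\label{hartogs}
\end{equation}
for every compact set $J$ and continuous function $g$.

\begin{lemma}
\label{lem:local}
Assume \textup{(i)} and \textup{(ii)}, and let
$$
\mathcal D=\{\tau:1<|\tau|<2,\ \vartheta_0/2<\arg\tau<\pi-\vartheta_0/2\}.
$$
There is $\gamma>0$ such that, for all small $\eps$ and all $\eta$ of order $c\in\mathcal G$ with $c\le\eps^{-1/10}$, the function $F(\eta e^{\I\eps\tau/(dc^2)})$ has at least $\gamma/\eps$ zeros $\tau\in\mathcal D$.
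\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs $(\eps,\eta)$ with $\eps\to0$ for which the number of zeros is $o(1/\eps)$. Consider the subharmonic functions $\eps\log|F(\eta e^{\I\eps\tau/(dc^2)})|$ on $\mathcal D$. They are bounded above by \eqref{crudeF}, and by Proposition~\ref{prop:ray} they do not tend to $-\infty$ locally uniformly. Their Laplacians have total mass $o(1)$. So a subsequence has a harmonic limit $\psi$.

Consider the part of $\mathcal D$ where $\arg\tau<\vartheta_0$. The upper bound in Proposition~\ref{prop:ray} gives $\psi\le\Im(\Lambda^*/\tau)$ there almost everywhere, hence everywhere. The lower bound, with \eqref{hartogs} applied to arbitrarily short segments $J$, gives the opposite inequality. As both sides are harmonic, $\psi=\Im(\Lambda^*/\tau)$ on all of $\mathcal D$.

The series $F$ has real coefficients, so our functions are unchanged when $(\eta,\tau)$ is replaced by $(\eta^{-1},-\overline\tau)$. The same argument near the opposite side of $\mathcal D$ thus gives $\psi=\Im(\overline{\Lambda^*}/\tau)$. This contradicts $\Im\Lambda^*=V>0$.
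\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:any}}]
Put $L=\log\frac1{1-\rho}$. For every $n$,
$$
\bigl|\log|(q;q)_n|\bigr|\le2\sum_{m=1}^\infty\frac{|q|^m}{m\,|1-q^m|}.
$$
On the circle $|z|=\rho$, the mean of $|1-q^m|^{-1}$ is $O(L)$ uniformly in $m$. The right-hand side therefore has mean $O(L^2)$. Also $\log\sum_n|q|^{Q(n)}=O(L)$. So the mean of $\log|F|$ is at most $O(L^2)$, and Jensen's formula gives $N(\rho)\ll L^2$.

Now assume (i) and (ii). For each $\eta$ of order $c\in\mathcal G$ with $c\le(1-\rho)^{-1/13}$, apply Lemma~\ref{lem:local} with
$$
\eps=\frac{2dc^2(1-\rho)}{\sin(\vartheta_0/2)}.
$$
Its hypotheses hold when $\rho$ is close to $1$. The zeros obtained satisfy $|z|\le e^{-2(1-\rho)}\le\rho$ and $|z-\eta|\ll1-\rho$. Distinct $\eta$ are at distance $\gg(1-\rho)^{2/13}$, so no zero is counted twice. By \eqref{density},
$$
\mathfrak n(\rho)\gg\frac1{1-\rho}\sum_{\substack{c\in\mathcal G\\c\le(1-\rho)^{-1/13}}}\frac{\varphi(c)}{c^2}\gg\frac L{1-\rho}.
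$$
Integration gives $N(\rho)\gg L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:none}}]
The product is holomorphic and has no zeros in the unit disc. So $\widetilde F=F\prod_n(1-z^n)^{a_n}$ has the same zeros as $F$. An algebraic relation can be written as
$$
g_0+g_1\widetilde F+\dots+g_m\widetilde F^m=0,
\qquad g_k\in\mathcal P,\quad g_0\ne0.
$$
Then every zero of $F$ in $0<|z|<1$ is a zero of $g_0$, of at least the same multiplicity. But $g_0(z)=O((1-|z|)^{-C})$ for some $C$ as $|z|\to1$. Jensen's formula for $g_0$ gives $N(\rho)\ll\log\frac1{1-\rho}$, contrary to \eqref{count}.
\end{proof}

\section{Concluding remarks and open problems}
\label{s6}

Condition (i) holds whenever the least eigenvalue of $A$ is large in terms of $r$. Indeed, let $\nu$ be an integer vector nearest to $\frac16A(1,\dots,1)$. The map $u\mapsto A^{-1}(2\pi\I\nu+\log(1-e^u))$ is then a contraction near $\frac{\pi\I}3(1,\dots,1)$, and its fixed point has $\Im\Lambda$ close to $rD_0$.

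Condition (ii) cannot simply be dropped. For
$$
A=\begin{pmatrix}3/2&1/2\\1/2&3/2\end{pmatrix}
$$
we have $V=2D_0$, and the least real part is attained at two points, with $j=(1,0)$ and $j=(0,1)$. Vlasenko and Zwegers \cite{VZ} found vectors $B$ for which this Nahm sum is modular, so that \eqref{count} fails.

In rank at least two, Theorem~\ref{th:any} is thus only a sufficient condition. The following statement would contain the theorem of \cite{CGZ}.

\begin{conjecture}
Suppose that the solution of Nahm's equations with $0<e^{u_i}<1$ defines a non-torsion element of the Bloch group. Then \eqref{count} holds for every $B\in\Q^r$.
\end{conjecture}

We have not determined the constant in \eqref{count}. Heuristically, at angular distance $x$ from a root of unity of order $c$, with $1-\rho<|x|<c^{-2}$, the function $\log|F|$ should be about $V/(c^2|x|)$. Adding these contributions suggests the following.

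\begin{conjecture}
Let $r=d=1$, let $A\ge4$ be an even integer and let $B\in\Z$. Then
$$
N(\rho)\sim\frac{3V}{2\pi^3}\log^2\frac1{1-\rho},
\qquad\text{where}\quad V=\max\{D(X):X^A+X=1\}.
$$
\end{conjecture}

A proof would need Proposition~\ref{prop:ray} for almost all orders $c$, including those that share a factor with $\Delta$. Lemma~\ref{lem:congr} gives no information about them.

\end{document}
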